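\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A curvature characterization of K\"ahler $C$-spaces]{A sharp curvature characterization of K\"ahler $C$-spaces with $b_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold with $b_2=1$ is a K\"ahler $C$-space if and only if it has a K\"ahler metric whose bisectional curvature exceeds $-2\pi$ divided by the least area of a rational curve. The constant is sharp. We also give a convex pointwise curvature condition which only K\"ahler $C$-spaces with $b_2=1$ can satisfy, and which all of them satisfy in dimensions $2$ to $11$ and in infinitely many other dimensions. Necessity comes from a sharp lower bound, independent of the dimension, for the bisectional curvature of the homogeneous metrics. Sufficiency uses a recent theorem of Jiang and Li on free rational curves.
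\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact K\"ahler manifold, with K\"ahler form $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$. For nonzero $X,Y\in T^{1,0}M$, its bisectional and holomorphic sectional curvatures are
$$
B(X,Y)=\frac{R(X,\bar X,Y,\bar Y)}{|X|^2|Y|^2},\qquad H(X)=B(X,X).
$$
In our conventions the Fubini--Study metric has $H=2$ and its lines have area $2\pi$. Following \cite{WYZ,LWZ,CT}, we write $QB\ge0$ if
\begin{equation}\label{QB}
\sum_{i,j}R_{i\bar ij\bar j}(\xi_i-\xi_j)^2\ge0
\end{equation}
for all unitary frames and all real $\xi_i$. We write $QB>0$ if, moreover, equality forces all the $\xi_i$ to be equal.

A \emph{K\"ahler $C$-space} is a compact simply connected homogeneous K\"ahler manifold. If $b_2=1$, its invariant K\"ahler metric is Einstein and unique up to scale, and we call it the standard metric. By the theorems of Mori, Siu--Yau and Mok \cite{Mori,SY,Mok}, the condition $B>0$ characterizes $\CP^n$, and $B\ge0$ characterizes the Hermitian symmetric spaces among compact simply connected K\"ahler manifolds. Restricting to orthogonal pairs $X,Y$ gives no new irreducible examples \cite{Chen,GZ}. This leaves the problem of finding a K\"ahler curvature condition that admits the other $C$-spaces and nothing else. Li, Wu and Zheng \cite{LWZ} proposed $QB\ge0$.

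\begin{conj}[Li--Wu--Zheng]\label{conj}
\

\begin{itemize}
\item[(1)] Every K\"ahler $C$-space with $b_2=1$ has $QB\ge0$.
\item[(2)] Up to biholomorphism, there are no other compact simply connected irreducible K\"ahler manifolds with $QB\ge0$.
\end{itemize}
\end{conj}

Chau and Tam \cite{CT} determined the sign of $QB$ for all the standard metrics, and found infinitely many for which (1) fails. Ni and Zheng \cite{NZ} then proposed the cross quadratic bisectional curvatures. Li and Petersen \cite{LP} proved that these have the conjectured sign on every $C$-space, but also on some non-homogeneous K\"ahler--Einstein manifolds.

We show that the bisectional curvature itself gives a characterization, once it is allowed to be negative by the right amount. Put
$$
\sigma(g)=\frac1{2\pi}\inf\Big\{\int_C\omega\ :\ C\subset M\text{ is a rational curve}\Big\},
$$
with $1/\sigma(g)=0$ if there is no rational curve. For a Fano manifold, the pseudo-index $\iota(M)$ is the least value of $-K_M\cdot C$ on rational curves.

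\begin{thm}\label{main}
Let $M$ be a compact K\"ahler manifold with $b_2=1$. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is biholomorphic to a K\"ahler $C$-space.
\item[(ii)] $M$ has a K\"ahler metric $g$ with $B>-1/\sigma(g)$.
\item[(iii)] $M$ is Fano and has a K\"ahler metric with
$$
\iota(M)\,R(X,\bar X,Y,\bar Y)+\Ric(X,\bar X)|Y|^2>0\quad\text{for all }X,Y\ne0 .
$$
\end{itemize}
The bound in {\rm(ii)} is sharp: for each $m\ge2$ there is a non-homogeneous Fano manifold of dimension $4m-3$ with $b_2=1$ which has a K\"ahler metric with $B\ge-1/\sigma(g)$.
\end{thm}

The next result involves only the curvature tensor at each point. Consider the inequality
\begin{equation}\label{star}
(n-1)R(X,\bar X,Y,\bar Y)+\Ric(X,\bar X)|Y|^2>0\quad\text{for all }X,Y\ne0 .
\end{equation}
Like $QB>0$, it defines an open convex cone of curvature tensors. It holds whenever $B\ge0$ and $\Ric>0$.

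\begin{thm}\label{pointwise}
Let $n\ge2$.
\begin{itemize}
\item[(i)] A compact K\"ahler manifold $M^n$ satisfying \eqref{star} is biholomorphic to a K\"ahler $C$-space with $b_2=1$ in each of the following cases: $b_2=1$; $QB>0$; $M$ is irreducible and $QB\ge0$.
\item[(ii)] Suppose that $n\le11$, or $n$ is a power of $2$, or $n$ is a prime other than $29,47,53,83,97$. Then a compact complex $n$-manifold is a K\"ahler $C$-space with $b_2=1$ if and only if it has a K\"ahler metric satisfying both $QB>0$ and \eqref{star}.
\end{itemize}
\end{thm}

Thus Conjecture \ref{conj}(2) holds for metrics satisfying \eqref{star}. This class contains the example $(B_3,\alpha_2)$ of \cite{LWZ} and infinitely many other non-symmetric spaces.

Both theorems depend on knowing how negative the curvature of a $C$-space can be. With at most two exceptions, the answer is the same for all the non-symmetric spaces.

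\begin{thm}\label{half}
Let $g$ be the standard metric of a K\"ahler $C$-space with $b_2=1$ which is not Hermitian symmetric. If the space is not $(F_4,\alpha_3)$ or $(F_4,\alpha_4)$, then
$$
\min B=-\frac1{2\sigma(g)}.
$$
On those two spaces, $B>-1/\sigma(g)$.
\end{thm}

There are two consequences for holomorphic sectional curvature. Ros \cite{Ros} classified the compact complex submanifolds of $\CP^N$ with $H\ge1$. Cao and Yang \cite{CY} classified the compact K\"ahler manifolds on which $H$ is positive and almost $\frac12$-pinched. All the manifolds in these classifications are Hermitian symmetric.

\begin{cor}\label{sub}
Let $M\subset\CP^N$ be a compact complex submanifold with $b_2=1$ which contains a line. If the induced metric has $H>0$, then $M$ is biholomorphic to a K\"ahler $C$-space. This fails for $H\ge0$.
\end{cor}

\begin{cor}\label{third}
A compact K\"ahler manifold with $b_2=1$ and $\frac13\le H\le1$ is biholomorphic to a K\"ahler $C$-space.
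\end{cor}

The proofs run as follows. Our lower bounds make every rational curve of least degree free, because curvature increases in quotient bundles and degrees are integers. Homogeneity then follows from a theorem in the recent preprint of Jiang and Li \cite{JL} on the Campana--Peternell conjecture, quoted below as Theorem \ref{JL}. That theorem is the deep input in this direction, and every conclusion of homogeneity in this paper depends on it. Theorem \ref{half} and the sharpness examples do not.

For Theorem \ref{half} we write the curvature as an integral of Lie brackets, adapting the method by which Li and Petersen \cite{LP} proved that $C$-spaces have $H>0$. We then estimate the negative part of the integrand by the Casimir operator on $\fg\otimes\fg$. This treats all spaces of long root type at once, including the exceptional ones.

We do not obtain a convex pointwise characterization depending only on $n$ for every $n$; see Remark \ref{limit}. We also make no claim about Conjecture \ref{conj}(2) without \eqref{star}.

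In \S\ref{basic} we collect the curvature formula and the facts on rational curves. Theorem \ref{half} is proved in \S\ref{long} and \S\ref{short}, and the sharpness examples are in \S\ref{short}. The remaining results are proved in \S\ref{char}.

\section{Basic facts}\label{basic}

\subsection{The K\"ahler $C$-spaces and their curvature}\label{setup}

We refer to \cite{BH,Itoh,CT} for the following description. Let $\fg$ be a complex simple Lie algebra. Let $(\cdot,\cdot)$ be the multiple of the Killing form for which long roots have $(\alpha,\alpha)=2$. Put $U^*=-\bar U$, where the bar is conjugation with respect to a compact real form. Then $[U,V]^*=[V^*,U^*]$, and $\la U,V\ra=(U,V^*)$ is a Hermitian inner product, with norm $\|\cdot\|$. Choose root vectors $E_\alpha$ of norm one. The elements $h_\alpha=[E_\alpha,E_\alpha^*]$ of the Cartan subalgebra satisfy $\la h_\alpha,h_\beta\ra=(\alpha,\beta)$.

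Fix a simple root $\alpha_p$. The coefficient of $\alpha_p$ in a root defines a grading $\fg=\bigoplus_k\fg_k$, and $(\fg_k,\fg_l)=0$ unless $k+l=0$. The associated $C$-space is denoted by $(\fg,\alpha_p)$, and every K\"ahler $C$-space with $b_2=1$ is of this form. Its holomorphic tangent space at the base point is $\fm^+=\bigoplus_{k\ge1}\fg_k$. Writing $X=\sum X^k$ with $X^k\in\fg_k$, the standard metric is
\begin{equation}\label{metric}
|X|^2=\sum_{k\ge1}k\,\|X^k\|^2 .
\end{equation}

The orbit of the subgroup $SU(2)$ belonging to $\alpha_p$ is a rational curve. It generates $H_2(M,\mathbb Z)$ and has area $4\pi/(\alpha_p,\alpha_p)$. Hence
\begin{equation}\label{sigma}
\sigma(g)=2/(\alpha_p,\alpha_p).
\end{equation}
The non-symmetric spaces with $\alpha_p$ short are $(C_m,\alpha_p)$ for $1<p<m$, $(F_4,\alpha_3)$ and $(F_4,\alpha_4)$.

Let $X\in\fg_i$, $Y\in\fg_j$, $Z\in\fg_k$, $W\in\fg_l$, with $i,j,k,l\ge1$. By \cite[Proposition 2.1]{LWZ} (see also \cite[Proposition 2.1]{CT}), $R(X,\bar Y,Z,\bar W)$ vanishes unless $i+k=j+l$. If $i+k=j+l=s$, then
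\begin{equation}\label{LWZ}
\begin{split}
R(X,\bar Y,Z,\bar W)={}&\Big((k-j)_+-\frac{kl}s\Big)\big([X,Z],[Y^*,W^*]\big)\\
&+\big(\min(k,l)-(k-j)_+\big)\big([X,Y^*],[Z,W^*]\big),
\end{split}
\end{equation}
where $a_+=\max(a,0)$.

For arbitrary $X,Y\in\fm^+$, integers $r\ge1$ and $t\ge0$, put
$$
X_{r,t}=\sum_{i\ge r}e^{-it/2}X^i,\qquad \Phi_t(X,Y)=\sum_{r\ge1}[X_{r,t},Y_{r,t}^*].
$$
Here $i$ is the degree, so the factors $e^{-it/2}$ are real. The next lemma is a bisectional version of the integral formula for $H$ in \cite[\S3]{LP}.

\begin{lma}\label{integral}
For $X,Y\in\fm^+$,
$$
R(X,\bar X,Y,\bar Y)=\int_0^\infty\Big(\la\Phi_t(X,X),\Phi_t(Y,Y)\ra+\|\Phi_t(X,Y)\|^2\Big)dt .
$$
In particular, if $X,Y\in\fg_1$, then
\begin{equation}\label{degone}
R(X,\bar X,Y,\bar Y)=\tfrac12\la[X,X^*],[Y,Y^*]\ra+\tfrac12\|[X,Y^*]\|^2 .
\end{equation}
\end{lma}

\begin{proof}
In the setting of \eqref{LWZ}, let
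$$
N_1=\big([X,Y^*],[Z,W^*]\big),\qquad N_2=\big([X,W^*],[Z,Y^*]\big).
$$
Invariance and the Jacobi identity give $([X,Z],[Y^*,W^*])=N_1-N_2$. Since $i+k=j+l=s$, we also have
\begin{align*}
s\min(k,l)-kl&=\min(i,j)\min(k,l),\\
kl-s(k-j)_+&=\min(i,l)\min(k,j).
\end{align*}
So \eqref{LWZ} takes the symmetric form of \cite[Proposition 2.1]{LP}:
\begin{equation}\label{sym}
R(X,\bar Y,Z,\bar W)=\frac{\min(i,j)\min(k,l)N_1+\min(i,l)\min(k,j)N_2}{s}.
\end{equation}

For general vectors,
$$
\Phi_t(X,Y)=\sum_{i,j}\min(i,j)\,e^{-(i+j)t/2}\,[X^i,(Y^j)^*].
$$
In the pairing $(\Phi_t(X,Y),\Phi_t(Z,W))$ only the terms with $i+k=j+l=s$ survive. They carry the factor $e^{-st}$, whose integral is $1/s$. Thus \eqref{sym} gives
$$
R(X,\bar Y,Z,\bar W)=\int_0^\infty\Big(\big(\Phi_t(X,Y),\Phi_t(Z,W)\big)+\big(\Phi_t(X,W),\Phi_t(Z,Y)\big)\Big)dt .
$$
The lemma follows because $\Phi_t(X,Y)^*=\Phi_t(Y,X)$.
\end{proof}

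\subsection{Rational curves}

A rational curve, with normalization $f:\CP^1\to M$, is \emph{free} if $f^*T^{1,0}M$ is a sum of line bundles of nonnegative degree. We identify real $(1,1)$-forms with Hermitian forms, so that $\omega$ corresponds to $g$ and the Ricci form $\rho\in2\pi c_1(M)$ corresponds to $\Ric$.

\begin{lma}\label{free}
Let $\eta$ be a real $(1,1)$-form on a K\"ahler manifold, and suppose that
$$
R(X,\bar X,Y,\bar Y)+\eta(X,\bar X)|Y|^2>0\quad\text{for all }X,Y\neq0 .
$$
Then every rational curve $C$ with $\int_C\eta\le2\pi$ is free.
\end{lma}

\begin{proof}
By Grothendieck's theorem $f^*T^{1,0}M$ is a sum of line bundles. Regard one of them, $L$, as a quotient, and give it the quotient metric. Let $Y$ be a unit vector orthogonal to the kernel of the quotient map, and let $X=df(\partial_z)$. The curvature of $L$ on $(\partial_z,\partial_{\bar z})$ is at least $R(X,\bar X,Y,\bar Y)$. Away from the finitely many zeros of $df$, this exceeds $-\eta(X,\bar X)$. Therefore
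$$
2\pi\deg L>-\int_C\eta\ge-2\pi .
$$
Since $\deg L$ is an integer, it is nonnegative.
\end{proof}

We will use the following two results. The first is \cite[Theorem 35.2]{JL} combined with the last assertion of \cite[Proposition 1.5]{JL}.

\begin{thm}[Jiang--Li]\label{JL}
Let $M$ be a Fano manifold of Picard number one. If every rational curve of least anticanonical degree on $M$ is free, then $M$ is a rational homogeneous space, that is, a K\"ahler $C$-space.
\end{thm}

\begin{thm}[Dedieu--H\"oring \cite{DH}]\label{DH}
A Fano $n$-manifold with $\iota(M)\ge n$ is a projective space or a quadric.
\end{thm}

\section{K\"ahler $C$-spaces of long root type}\label{long}

The first two results of this section hold for every simple root $\alpha_p$.

\begin{lma}\label{casimir}
For all $U,W\in\fg$,
\begin{equation}\label{cas1}
\la[U,U^*],[W,W^*]\ra\le\|U\|^2\|W\|^2+|\la U,W\ra|^2 .
\end{equation}
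Consequently, for $U,V\in\fm^+$,
\begin{equation}\label{cas2}
\la[U,U^*],[V,V^*]\ra\ge-\|U\|^2\|V\|^2 .
\end{equation}
\end{lma}

\begin{proof}
Let $T_a$ be an orthonormal basis of $\fg$ with $T_a^*=T_a$. Consider the self-adjoint operator $\Omega=\sum_a\ad T_a\otimes\ad T_a$ on $\fg\otimes\fg$. Since $\la[T_a,U],U\ra=(T_a,[U,U^*])$, we have
$$
\la\Omega(U\otimes W),U\otimes W\ra=\la[U,U^*],[W,W^*]\ra .
$$

Let $\theta$ be the highest root, let $\delta$ be half the sum of the positive roots, and put $c(\nu)=(\nu,\nu+2\delta)$. On an irreducible summand of highest weight $\nu$, the operator $\Omega$ is the scalar $\frac12c(\nu)-c(\theta)$. Write $\nu\le\nu'$ if $\nu'-\nu$ is a nonnegative combination of simple roots. If $\nu\le\nu'$, and both $\nu$ and $\nu'+2\delta$ are dominant, then
$$
c(\nu')-c(\nu)=(\nu'-\nu,\nu+\nu'+2\delta)\ge0 .
$$

Every highest weight of $\operatorname{Sym}^2\fg$ is at most $2\theta$. So on $\operatorname{Sym}^2\fg$ we have
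$$
\Omega\le\tfrac12c(2\theta)-c(\theta)=(\theta,\theta)=2.
$$

Next consider $\Lambda^2\fg$. The module $\fg$ is generated from $E_\theta$ by the lowering operators. Hence every weight of $\fg$ other than $\theta$ is at most $\theta-\alpha$ for some simple root $\alpha$ with $(\theta,\alpha)>0$. As $\theta$ is long, $(\theta,\alpha)$ is an integer, so it is at least $1$. Each highest weight of $\Lambda^2\fg$ is therefore at most $2\theta-\alpha$ for such an $\alpha$. The weight $2\theta-\alpha+2\delta$ is dominant. Using $(\alpha,2\delta)=(\alpha,\alpha)$, we find
$$
\tfrac12c(2\theta-\alpha)-c(\theta)=2-2(\theta,\alpha)\le0 .
$$
Thus $\Omega\le0$ on $\Lambda^2\fg$. (This is also a case of a theorem of Kostant \cite{Ko}.)

The symmetric part of $U\otimes W$ has squared norm $\frac12(\|U\|^2\|W\|^2+|\la U,W\ra|^2)$, and \eqref{cas1} follows. For \eqref{cas2}, take $W=V^*$. Then $[W,W^*]=-[V,V^*]$, and $\la U,W\ra=(U,V)=0$ because $U,V\in\fm^+$.
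\end{proof}

\begin{prop}\label{bound}
The metric \eqref{metric} satisfies $B(X,Y)\ge-\frac12$. The inequality is strict unless $X$ and $Y$ both lie in $\fg_1$.
\end{prop}

\begin{proof}
We have $\sum_r\|X_{r,t}\|^2=\sum_kk\,e^{-kt}\|X^k\|^2$. Applying \eqref{cas2} to each pair $X_{r,t}$, $Y_{r',t}$ and summing gives
$$
\la\Phi_t(X,X),\Phi_t(Y,Y)\ra\ge-\sum_{k,l}kl\,e^{-(k+l)t}\|X^k\|^2\|Y^l\|^2 .
$$
By Lemma \ref{integral},
$$
R(X,\bar X,Y,\bar Y)\ge-\sum_{k,l}\frac{kl}{k+l}\|X^k\|^2\|Y^l\|^2\ge-\frac12|X|^2|Y|^2 .
$$
The last step is strict if some term with $k+l>2$ is nonzero.
\end{proof}

\begin{thm}\label{tlong}
If $\alpha_p$ is long and $(\fg,\alpha_p)$ is not Hermitian symmetric, then $\sigma(g)=1$ and $\min B=-\frac12$.
\end{thm}

\begin{proof}
By \eqref{sigma} and Proposition \ref{bound}, it remains to show that $-\frac12$ is attained. Since the space is not symmetric, $[\fg_1,\fg_1]=\fg_2\ne0$. The $\fg_0$-module $\fg_1$ is irreducible, so no nonzero element of $\fg_1$ commutes with all of $\fg_1$. Hence $\alpha_p+\beta$ is a root for some root $\beta$ of degree one. As $\alpha_p$ is long, $(\alpha_p,\beta)=-1$ and $\alpha_p-\beta$ is not a root. Now \eqref{degone} gives $B(E_{\alpha_p},E_\beta)=-\frac12$.
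\end{proof}

\section{K\"ahler $C$-spaces of short root type}\label{short}

\subsection{The spaces $(C_m,\alpha_p)$}

Give the Grassmannian $\operatorname{Gr}(p,N)$ the metric induced by the Pl\"ucker embedding. Represent a point by an $N\times p$ matrix $P$ with orthonormal columns. Nearby points are the column spaces of $P+v$ with $P^*v=0$. In this chart the potential is $\log\det(I+v^*v)$. So at $P$ the Christoffel symbols vanish, and in Hilbert--Schmidt norms
\begin{equation}\label{gr}
R(v,\bar v,w,\bar w)=|w^*v|^2+|wv^*|^2 .
\end{equation}

If a submanifold is cut out in this chart by a holomorphic submersion $\Psi$, its second fundamental form at $P$ satisfies $d\Psi(\II(v,w))=-D^2\Psi(v,w)$. By the Gauss equation, its curvature is \eqref{gr} minus $|\II(v,w)|^2$.

Let $J$ be the standard symplectic matrix of size $N=2m$. The space $(C_m,\alpha_p)$ is $\{P^TJP=0\}$. The induced metric is invariant under $Sp(m)$, so it is the standard one. It has $\sigma=1$, because the space contains lines.

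\begin{lma}\label{tC}
For $1<p<m$, this metric has $\min B=-\frac12$.
\end{lma}

\begin{proof}
Put $Q=J^T\bar P$. Its columns are orthonormal, and orthogonal to those of $P$. The defining equation is
$$
\Psi(v)=Q^*v-(Q^*v)^T+v^TJv=0 .
$$
The normal space consists of the $QA$ with $A^T=-A$, and $d\Psi(QA)=2A$. With $S=v^TJw$ we get
$$
|\II(v,w)|^2=\tfrac14|S-S^T|^2=\tfrac12|S|^2-\tfrac12\operatorname{Re}\tr(S\bar S).
$$
Here $|S|\le|v||w|$. Also
$$
|\tr(S\bar S)|=\big|\tr\big(J(wv^*)J\,\overline{wv^*}\big)\big|\le|wv^*|^2.
$$
So \eqref{gr} and the Gauss equation give $B\ge-\frac12$.

For equality, choose a unit vector $x$ orthogonal to the columns of $P$ and $Q$. Then $y=J^T\bar x$ is orthogonal to those columns and to $x$. The tangent vectors $v=xe_1^T$ and $w=ye_2^T$ make \eqref{gr} vanish, and they have $|\II(v,w)|^2=\frac12$.
\end{proof}

The same computation with $N$ odd gives the examples for sharpness. Let $m\ge2$ and $N=2m+1$, and replace $J$ by $J\oplus0$. The \emph{odd symplectic Grassmannian}
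$$
Z_m=\{P^TJP=0\}\subset\operatorname{Gr}(2,2m+1)
$$
is a smooth Fano hyperplane section of dimension $4m-3$. It has $b_2=1$ by the Lefschetz theorem, and it contains lines. It is not homogeneous: its automorphism group has two orbits \cite{Mi}.

\begin{lma}\label{odd}
The induced metric on $Z_m$ has $\sigma=1$, $B\ge-1$ and $H\ge0$.
\end{lma}

\begin{proof}
Since $Z_m$ contains lines, $\sigma=1$. In terms of the columns of $P$ and $v$, the equation is
$$
\Psi(v)=p_1^TJv_2+v_1^TJp_2+v_1^TJv_2=0 .
$$
Let $e$ be a unit vector in $\ker J$. The vectors $J^T\bar p_i$ are orthogonal to $p_1$ and $p_2$, so
$$
|d\Psi|^2=|Jp_1|^2+|Jp_2|^2=2-|P^*e|^2\ge1 .
$$
Hence
$$
|\II(v,w)|\le|v_1||w_2|+|w_1||v_2|\le|v||w| .
$$
By \eqref{gr}, $\operatorname{Gr}(2,N)$ has $B\ge0$ and $H\ge1$. The Gauss equation completes the proof.
\end{proof}

\subsection{The spaces $(F_4,\alpha_3)$ and $(F_4,\alpha_4)$}

Here the metric \eqref{metric} has $\sigma=2$.

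\begin{lma}\label{tF}
On these two spaces the metric \eqref{metric} has $B>-\frac12$.
\end{lma}

\begin{proof}
By Proposition \ref{bound} we may take unit vectors $X=\sum x_\alpha E_\alpha$ and $Y=\sum y_\beta E_\beta$ in $\fg_1$. The element $[X,X^*]$ of $\fg_0$ is Hermitian. After moving $X$ and $Y$ by the compact isotropy group, we may assume that it lies in the Cartan subalgebra. It then equals its Cartan component $\sum|x_\alpha|^2h_\alpha$, and so
$$
\la[X,X^*],[Y,Y^*]\ra=\sum_{\alpha,\beta}|x_\alpha|^2|y_\beta|^2(\alpha,\beta).
$$
In both spaces every root of degree one is short; see the lists in \cite[\S4.2]{CT}. Two positive short roots of $F_4$ have $(\alpha,\beta)\ge-\frac12$. So $B(X,Y)\ge-\frac14$ by \eqref{degone}.
\end{proof}

Since $\sigma(g)B$ is invariant under scaling, Theorem \ref{tlong} and Lemmas \ref{tC} and \ref{tF} prove Theorem \ref{half}.

\section{The characterization}\label{char}

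A compact K\"ahler manifold with $b_2=1$ is projective and has Picard number one. The areas of its curves are integer multiples of a fixed positive number. So the infimum defining $\sigma(g)$ is attained whenever there is a rational curve.

\subsection{Proof of Theorem \ref{main}}

Assume (i), and let $g$ be the standard metric, with $\Ric=\mu g$. If $M$ is Hermitian symmetric then $B\ge0$. Otherwise $B>-1/\sigma(g)$ by Theorem \ref{half}. This proves (ii). Since $\iota(M)=\mu\sigma(g)$, the left side of the inequality in (iii) equals
$$
\mu\big(\sigma(g)B(X,Y)+1\big)|X|^2|Y|^2 ,
$$
so (iii) holds too.

Assume (ii). If $M$ had no rational curve, then $B>0$, so $M$ would be Fano and would contain one by \cite{Mori}. Thus $\sigma(g)<\infty$. By Lemma \ref{free} with $\eta=\omega/\sigma(g)$, every rational curve $C$ of least area is free. A free curve has $-K_M\cdot C\ge2$, so $M$ is Fano. The curves of least area are then the curves of least anticanonical degree, and Theorem \ref{JL} gives (i).

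Assume (iii). By Lemma \ref{free} with $\eta=\rho/\iota(M)$, the rational curves of least anticanonical degree are free. Theorem \ref{JL} again gives (i).

The last assertion of the theorem is Lemma \ref{odd}. \qed

\subsection{Proof of Theorem \ref{pointwise}}

(i) Summing \eqref{star} over $Y$ in a unitary frame gives $(2n-1)\Ric>0$. So $M$ is Fano; in particular it is simply connected and $h^{2,0}=0$. By the Bochner formula, harmonic $(1,1)$-forms are parallel if $QB\ge0$, and are multiples of $\omega$ if $QB>0$; see \cite[\S2.2]{CT}. Hence $b_2=1$ in all three cases.

If $\iota(M)\ge n$, apply Theorem \ref{DH}. If $\iota(M)\le n-1$, then Lemma \ref{free} with $\eta=\rho/(n-1)$ shows that the rational curves of least degree are free, and Theorem \ref{JL} applies.

(ii) By (i), it suffices to show that in these dimensions every standard metric satisfies $QB>0$ and \eqref{star}.

An irreducible Hermitian symmetric space has $B\ge0$ and $\Ric>0$, so it satisfies \eqref{star}. It can be presented with $\fm^+=\fg_1$, and then
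$$
R(X,\bar Y,Z,\bar W)=([X,Y^*],[Z,W^*]).
$$
Suppose equality holds in \eqref{QB}, and let $V$ be spanned by the $e_i$ with $\xi_i=\xi_1$. For $e_i\in V$ and $e_j\perp V$ we get $\|[e_i,e_j^*]\|^2=R_{i\bar ij\bar j}=0$. So $V$ is preserved by all curvature endomorphisms, and these span the holonomy algebra. By irreducibility $V$ is the whole tangent space. Thus $QB>0$.

For the non-symmetric spaces we use the dimensions and Einstein constants computed in \cite[\S\S3,4]{CT}. A classical one has dimension $n=pq/2$, where
$$
q=\begin{cases}4m-3p+1&\text{for }(B_m,\alpha_p),\ (C_m,\alpha_p),\quad 1<p<m,\\ 4m-3p-1&\text{for }(D_m,\alpha_p),\quad 1<p<m-1.\end{cases}
$$
In each case $q\ge p+5$ and $p+q$ is odd. If $p\ge3$, it follows that $n\ge12$, and that $n$ is the product of an odd number at least $3$ and an integer at least $2$.

The exceptional non-symmetric spaces other than $(G_2,\alpha_2)$ have dimensions in
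$$
\{15,20,21,25,29,33,42,47,50,53,57,78,83,92,97,98,104,106\}.
$$
So only the following spaces occur in the dimensions under consideration. Here $\mu$ is the Einstein constant when $\sigma=1$.
$$
\begin{array}{c|cccc}
&(B_m,\alpha_2)&(C_m,\alpha_2)&(D_m,\alpha_2)&(G_2,\alpha_2)\\ \hline
n&4m-5&4m-5&4m-7&5\\
\mu&2m-2&2m-1&2m-3&3
\end{array}
$$
All of them have $QB>0$ by \cite[Theorems 1.1 and 1.2]{CT}. All have $2\mu\ge n+1$, so Theorem \ref{half} gives
$$
(n-1)B+\mu\ge\mu-\frac{n-1}2\ge1 .
$$
This proves \eqref{star}. \qed

\begin{rem}\label{limit}
The spaces $(F_4,\alpha_1)$, $(E_6,\alpha_2)$, $(E_7,\alpha_1)$ and $(E_8,\alpha_8)$ have $2\mu=n+1$, so they also satisfy \eqref{star}, and they have $QB>0$ by \cite{CT}. The standard metric of $(B_4,\alpha_3)$ has $n=12$ and $\mu=5$, and it violates \eqref{star} by Theorem \ref{half}. This is why Theorem \ref{pointwise}(ii) restricts the dimension, while Theorem \ref{main} does not.
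\end{rem}

\subsection{Proof of Corollary \ref{sub}}

Here $\sigma=1$. For unit vectors the Gauss equation reads
$$
B(X,Y)=1+|g(X,\bar Y)|^2-|\II(X,Y)|^2 .
$$
So $H>0$ means that $|\II(X,X)|^2<2$ for all unit $X$. For a unit normal $\nu$, the complex symmetric form $g(\II(\cdot,\cdot),\bar\nu)$ is diagonal in some unitary frame. Its largest absolute value on pairs of unit vectors is therefore attained with $X=Y$. Hence $|\II(X,Y)|^2<2$ for all unit $X,Y$, and $B>-1$. Now apply Theorem \ref{main}. The last assertion follows from Lemma \ref{odd}. \qed

\subsection{Proof of Corollary \ref{third}}

Let $X,Y$ be unit vectors, and put $V=X+\zeta Y$ with $|\zeta|=1$. Averaging the inequality $R(V,\bar V,V,\bar V)\ge\frac13|V|^4$ over $\zeta$ gives
$$
H(X)+H(Y)+4B(X,Y)\ge\tfrac43 .
$$
Thus $B\ge-\frac16$.

The mean of $H$ over the unit sphere at a point is $\frac2{n(n+1)}\sum_{i,j}R_{i\bar ij\bar j}$. Write $[\rho]=\mu[\omega]$ and integrate over $M$. This gives $\mu\ge(n+1)/6$, so $M$ is Fano. By Theorem \ref{DH} we may assume $\iota(M)\le n-1$. Then $\sigma(g)=\iota(M)/\mu<6$. Hence $B>-1/\sigma(g)$, and Theorem \ref{main} applies. \qed

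\end{document}
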